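\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\vspace{0.6in}
\begin{center}
{\LARGE \bf Stable Freeze-In Seesaw Dark Matter\\ from $SU(2)_D \to Z_5$\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.2in}

\begin{abstract}
A seesaw mass for dark matter, parallel to that of neutrinos, is obtained
with no imposed symmetry and no small mixing parameter. The dark sector has
an $SU(2)$ gauge symmetry and three multiplets: a chiral fermion quartet, a
heavy Majorana quintuplet, and a Higgs sextet. A $Z_5$ gauge symmetry
survives. Two light Dirac fermions emerge, with tree-level masses in the
ratio $4:3$. No operator of any dimension lets them decay or mix with
neutrinos. This particle content is singled out by minimality. Higgs decay
gives the observed abundance for masses from tens of MeV to several GeV.
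A four-fermion production channel is also calculated. In the earlier $U(1)$
model, it is incompatible with keV dark matter from Higgs decay.
\end{abstract}

\newpage
\baselineskip 24pt

\noindent \underline{\it Introduction}~:~
The seesaw mechanism trades a small mass for a large one. It may serve dark
matter as well as neutrinos, with the relic abundance supplied by
freeze-in~\cite{m02,hjmw10} from rare decays of the Higgs boson $h$ of the
Standard Model (SM). Ma~\cite{m23} has built such a model. A fermion $S$,
chiral under a dark $U(1)_D$ which is broken by a scalar $\chi$, gets its
mass from a heavy Majorana anchor. Six more chiral fermions cancel the
anomalies, much as in Refs.~\cite{hz12,gh15}.

The weak point is the lifetime of $S$. An anchor with an invariant Majorana
mass is neutral under $U(1)_D$. The product $S\chi^\dagger$ which couples
to it is then also neutral, and may couple equally well to the anchors of
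the neutrinos. Two parities are therefore imposed in Ref.~\cite{m23}, and
their soft breaking is taken to be small. Even so, $S \to \nu\gamma$
disfavors masses far above 10 keV. On the other hand, small-scale structure
requires about 15 keV or more for dark matter from two-body
decays~\cite{dhhl21,dld25}. This excludes the 1 keV predicted with triplet
anchors. It is shown below that singlet anchors call for at least 0.2 MeV.

The difficulty is removed here by making the dark gauge group $SU(2)$. The
anchor may then have an invariant Majorana mass without being neutral. The
parities, their soft breaking and the six extra fermions are all dispensed
with, and the lifetime no longer limits the mass.

The starting point is the chiral quartet of Babu and Seidl~\cite{bs03}.
They used a Higgs quartet, so that two of the four light states mix with
neutrinos, as desired for oscillations. Abe and Babu~\cite{ab19} used a
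Higgs septet and obtained stable thermal dark matter, whose mass comes from
a direct Yukawa coupling and not from a seesaw. Discrete remnants of $SU(2)$
are well known~\cite{e96,abl09} and have been used for bosonic dark
matter~\cite{bmn22}. Seesaw dark matter with a leftover parity also occurs
in $U(1)$ models where the right-handed neutrinos carry the new
charge~\cite{m18,m21}. What is new here is the quartet seesaw with all light
states protected, its mass ratio, its minimality, and the four-fermion
contribution to freeze-in.

\noindent \underline{\it Dark $SU(2)_D$ Gauge Symmetry}~:~
Table 1 gives the particle content. The three $N_R$ yield neutrino masses
$f_N^2 v_0^2/m_N$ in the usual way, where $v_0 = \langle \phi^0 \rangle =
174$ GeV. Lepton triplets may be used instead, with no effect on what
follows.

\begin{table}[thb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
fermion/scalar & $SU(2)_L$ & $U(1)_Y$ & $SU(2)_D$ \\
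\hline
$(\nu,l)_L$ & 2 & $-1/2$ & 1 \\
$l_R$ & 1 & $-1$ & 1 \\
$N_R$ & 1 & 0 & 1 \\
\hline
$\Phi = (\phi^+,\phi^0)$ & 2 & 1/2 & 1 \\
\hline
\hline
$S_L$ & 1 & 0 & 4 \\
$F_L$ & 1 & 0 & 5 \\
\hline
$\chi$ & 1 & 0 & 6 \\
\hline
\end{tabular}
\caption{Particle content. The last column is the dimension of the dark
multiplet.}
\end{table}

Dark fermions are written as two-component spinors, and components are
labeled by the eigenvalue of the dark generator $T^3$. Fermi statistics
places $SS$ in the symmetric square of the quartet, which has isospins 1 and
3. Hence $S$ has no invariant mass and no coupling $SS\chi$. The product
$S\chi$ has isospins 1, 2, 3, 4, so it cannot couple to $N_R$. With
$\tilde{\chi}_n = (-1)^{5/2-n}\chi^*_{-n}$, the only renormalizable mass
and Yukawa terms of the dark fermions are
\begin{equation}
-{\cal L} = \sum_{k=-2}^{2} (-1)^k \left( \frac{1}{2} M F_k F_{-k} +
F_{-k} [\xi S]_k \right) + H.c., \label{yuk}
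\end{equation}
where
\begin{equation}
\xi = f\chi + f'\tilde{\chi}, \qquad [\xi S]_k = \sum_{n,m} \langle
\tfrac{5}{2}\, n; \tfrac{3}{2}\, m | 2\, k \rangle \, \xi_n S_m .
\end{equation}
There is also no renormalizable kinetic mixing with hypercharge. The two
sectors communicate only through $(\Phi^\dagger\Phi)(\chi^\dagger\chi)$.

\noindent \underline{\it Anomaly Cancellation}~:~
There are no triangle anomalies for $SU(2)$. The global anomaly~\cite{w82}
is absent if the total index $\sum 2I(I+1)(2I+1)/3$ is even, and here it is
$10+20$. (The further anomaly of Ref.~\cite{www18} concerns theories in
which all bosons have integer isospin, and does not apply.)

The quartet is known as the simplest chiral theory~\cite{bs03,ab19}. Since
this is the first step of the minimality argument, a proof is included. Let
$n \leq 4$ Weyl fermions form an anomaly-free representation of a compact
connected group, with no invariant mass term. Let $q_1,\dots,q_4$ be the
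eigenvalues of any generator, padded with zeros if $n<4$. The gravitational
and cubic conditions are
\begin{equation}
\sum q_i = 0, \qquad \sum q_i^3 = -3(q_1+q_2)(q_1+q_3)(q_2+q_3) = 0.
\end{equation}
The eigenvalues thus come in opposite pairs. The character is real, so the
representation is self-conjugate. A real component, a conjugate pair, or a
repeated pseudoreal component would each permit a mass. What remains is a
sum of inequivalent pseudoreal components. For $n \leq 4$, this means one
doublet, two doublets of different $SU(2)$ factors, the fundamental of
$Sp(4)$, or the $SU(2)$ quartet. The first three have a global anomaly.
Hence four is the least number of chiral fermions, and only the quartet
attains it.

\noindent \underline{\it Higgs Potential}~:~
Terms odd in $\chi$ are forbidden by the center of $SU(2)_D$, and the
singlet in $\chi\chi$ vanishes by antisymmetry. The most general
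renormalizable potential is therefore
\begin{equation}
V = -\mu_0^2 \Phi^\dagger\Phi - \mu_1^2 \chi^\dagger\chi + \frac{1}{2}
\lambda_0 (\Phi^\dagger\Phi)^2 + \lambda_{01} (\Phi^\dagger\Phi)
(\chi^\dagger\chi) + \frac{1}{2} Q(\chi),
\end{equation}
where $Q$ is any real invariant quartic form. Put $\chi = r u$ with
$u^\dagger u = 1$. The direction $u$ enters only through $r^4 Q(u)$, so it
minimizes $Q(u)$ whatever $r$ and $\Phi$ may be. Call this minimum
$\lambda_1$, and assume $\lambda_{0,1} > 0$ and $\lambda_{01}^2 <
\lambda_0\lambda_1$. Then $V$ is a strictly convex function of
$\Phi^\dagger\Phi$ and $r^2$, and $\mu_{0,1}^2$ may be traded for their
values $v_0^2$ and $v_1^2$ at the minimum. For $v_1 \gg v_0$, the radial
scalar $\sigma$ has $m_\sigma^2 = 2\lambda_1 v_1^2$. At energies below this
mass, $r$ follows $\Phi$ according to
\begin{equation}
r^2 = v_1^2 \left[ 1 - \eta\, (\Phi^\dagger\Phi - v_0^2) \right], \qquad
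\eta = \frac{2\lambda_{01}}{m_\sigma^2}. \label{eta}
\end{equation}

To find the direction, consider first
\begin{equation}
Q_0 = \lambda_1 (\chi^\dagger\chi)^2 + \lambda_2 \Big[ (\chi^\dagger\chi)^2
- \frac{4}{25} \sum_a (\chi^\dagger T^a \chi)^2 \Big], \qquad \lambda_2 > 0.
\end{equation}
Rotate the vector $u^\dagger T^a u$ to the positive third axis. Its length
is at most 5/2, with equality only if $u$ is the basis vector $e_{5/2}$ up
to a phase. This phase is itself a gauge rotation, so the minima form one
gauge orbit. It is left invariant by
\begin{equation}
Z_5: \quad \exp(4\pi i\, T^3/5),
\end{equation}
under which a component with $T^3 = m$ has charge $2m$ modulo 5. Near
$e_{5/2}$, the three gauge parameters may be used to set $u_{3/2} = 0$ and
$u_{5/2} > 0$. In this gauge $u^\dagger T^{1,2} u$ is quadratic in the four
remaining components, and
\begin{equation}
Q_0(u) = \lambda_1 + \frac{4}{5}\lambda_2 \sum_{m \leq 1/2} \Big(
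\frac{5}{2} - m \Big) |u_m|^2 + \mbox{quartic terms}. \label{hess}
\end{equation}
There are no flat directions. The lightest of these scalars has mass squared
$4\lambda_2 v_1^2/5$.

Now let all the couplings in $Q$ depart slightly from $Q_0$. The unit sphere
is compact, so every global minimum is gauge equivalent to a point near
$e_{5/2}$ in the above gauge. The Hessian stays positive there, so this
point is unique. But $Z_5$ preserves the gauge conditions and maps minima to
minima. It must therefore fix this point, i.e.
\begin{equation}
\langle \chi \rangle = v_1 \left( a\, e_{5/2} + b\, e_{-5/2} \right), \qquad
|a|^2 + |b|^2 = 1. \label{vev}
\end{equation}
Thus $Z_5$ is unbroken at the global minimum in an open region of the full
parameter space.

Two generators cannot connect $e_{5/2}$ to $e_{-5/2}$. The gauge boson
masses are then independent of $a$ and $b$:
\begin{equation}
m^2_{X^a} = 2 k_a g_D^2 v_1^2, \qquad k_1 = k_2 = \frac{5}{4}, \quad
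k_3 = \frac{25}{4}. \label{mx}
\end{equation}

\noindent \underline{\it Two Seesaw Masses}~:~
In the vacuum of Eq.~(\ref{vev}), $\xi$ has two nonzero components,
\begin{equation}
A = \langle \xi_{5/2} \rangle = v_1 (f a + f' b^*), \qquad
B = \langle \xi_{-5/2} \rangle = v_1 (f b - f' a^*).
\end{equation}
Define
\begin{equation}
c_1 = \langle \tfrac{5}{2}\,\tfrac{5}{2}; \tfrac{3}{2}\,{-\tfrac{1}{2}} |
2\,2 \rangle = \sqrt{\frac{10}{21}}, \qquad
c_3 = \langle \tfrac{5}{2}\,\tfrac{5}{2}; \tfrac{3}{2}\,{-\tfrac{3}{2}} |
2\,1 \rangle = \sqrt{\frac{5}{14}}. \label{cg}
\end{equation}
These are unchanged if all projections are reversed. Hence $[\xi S]_0 = 0$
and
\begin{align}
[\xi S]_2 &= c_1 A S_{-1/2}, & [\xi S]_{-2} &= c_1 B S_{1/2}, \nonumber \\
[\xi S]_1 &= c_3 A S_{-3/2}, & [\xi S]_{-1} &= c_3 B S_{3/2}.
\end{align}
For $M \gg |A|,|B|$, inserting $F_k = -[\xi S]_k/M$ in Eq.~(\ref{yuk}) gives
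\begin{equation}
-{\cal L} = -\frac{AB}{M} \left( c_1^2\, S_{1/2} S_{-1/2} - c_3^2\, S_{3/2}
S_{-3/2} \right) + H.c.
\end{equation}
The quartet has become two Dirac fermions, $\psi_1 = (S_{1/2},
S^\dagger_{-1/2})$ and $\psi_3 = (S_{3/2}, S^\dagger_{-3/2})$, named after
their $Z_5$ charges. Their masses are
\begin{equation}
m_1 = 4 m_0, \qquad m_3 = 3 m_0, \qquad m_0 = \frac{5}{42} \frac{|AB|}{M}.
\label{mass}
\end{equation}
The ratio $4:3$ depends on none of the couplings. Its loop corrections are
perturbative and are small for small dark couplings.

\noindent \underline{\it Stable Dark Matter}~:~
All SM particles and $N_R$ are neutral under $Z_5$, whereas every component
of $S$ is charged. Mixing with neutrinos is thus forbidden. The lightest
charged particle is $\psi_3$, so it is stable.

Consider next $\psi_1$. Its decay products must have total charge 1 modulo
5. Two charged particles would weigh at least $2m_3 > m_1$. (Their mutual
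forces are far too weak to bind them.) A single one would have to be
$\psi_3$ or $\bar{\psi}_3$, with charge 3 or 2. Hence $\psi_1$ is also
stable, and even $\psi_1 \to \psi_3 \gamma$ is forbidden.

This argument uses only $Z_5$ and $1/2 < m_1/m_3 < 2$, which leaves ample
room for corrections to Eq.~(\ref{mass}). It holds for operators of every
dimension. Since $Z_5$ is a gauge symmetry, it is also respected by quantum
gravity~\cite{kw89}.

\noindent \underline{\it Other Choices of Higgs and Anchor}~:~
Keep the quartet $S$, and let there be one irreducible Higgs multiplet of
isospin $I$, taken to be real if $I$ is an integer. Require that the mass of
$S$ come from the seesaw operator $SS\chi\chi/M$, and that no combination of
its components be invariant under the unbroken group.

If $I$ is an integer, the symmetric product $\chi\chi$ has only even
isospins. Since $SS$ has only odd ones, the operator does not exist. If
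$I=1/2$, no gauge symmetry remains. If $I=3/2$, the combination $\langle
\chi \rangle^\dagger S$ is invariant. The sextet is therefore the smallest
possibility.

Its vacuum is also determined. A nontrivial element of $SU(2)$ which fixes a
nonzero sextet has $e^{2im\alpha} = 1$ for some $|m| \leq 5/2$, where
$e^{\pm i\alpha}$ are its eigenvalues on a doublet. Its order is then 3 or
5. A closed subgroup of $SU(2)$ without the element $-1$ is cyclic of odd
order, so the unbroken group is $Z_3$ or $Z_5$. As $Z_3$ leaves
$S_{\pm 3/2}$ invariant, it must be $Z_5$.

A single anchor multiplet must now have isospin $J = 1,2,3$ or 4. The
calculation of the masses is the same as before, with $J$ as the total
isospin in Eq.~(\ref{cg}). The results are in Table 2.

\begin{table}[thb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$J$ & $c_1^2$ & $c_3^2$ & $m_1/m_3$ & allowed decay \\
\hline
1 & 0 & 1/2 & 0 & $\psi_3 \to 3\psi_1$ \\
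2 & 10/21 & 5/14 & 4/3 & none \\
3 & 5/12 & 1/8 & 10/3 & $\psi_1 \to 3\bar{\psi}_3$ \\
4 & 3/28 & 1/56 & 6 & $\psi_1 \to 3\bar{\psi}_3$ \\
\hline
\end{tabular}
\caption{The four possible anchors. In all cases $m_1/m_3 = (J-1)(J+2)/3$.}
\end{table}

Only the quintuplet makes all the light states massive and stable. To
summarize, the fewest chiral fermions, the smallest single Higgs multiplet,
and a single anchor multiplet lead uniquely to Table 1. Models with several
Higgs multiplets are outside this statement.

\noindent \underline{\it Rare Higgs Decay to Dark Matter}~:~
Let the reheat temperature $T_R$ be above $m_h$ and far below the masses of
all dark bosons. Exchange of $X^a$ gives $-\sum_a j^a \cdot j^a/4k_a v_1^2$,
where $j^a_\mu = S^\dagger \bar{\sigma}_\mu T^a S$. This term scales as
$v_1^{-2}$, whereas the masses scale as $v_1^2$. After a Fierz
transformation, Eq.~(\ref{eta}) therefore yields
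\begin{equation}
{\cal L}_{int} = \eta\, (\Phi^\dagger\Phi - v_0^2)\, {\cal O}, \qquad
{\cal O} = \sum_{i=1,3} m_i \bar{\psi}_i \psi_i - \frac{2}{v_1^2} K_{pq,rs}
(S_p^\dagger S_q^\dagger)(S_r S_s), \label{portal}
\end{equation}
where $K$ acts on the symmetric square of the quartet as
\begin{equation}
K = \sum_a \frac{T^a \otimes T^a}{4k_a} = \frac{1}{5} P - \frac{4}{25}\,
T^3 \otimes T^3, \qquad P = \sum_a T^a \otimes T^a.
\end{equation}
The second term of ${\cal O}$ was not included in Ref.~\cite{m23}. It
involves more particles, but it carries no factor of the small seesaw mass,
so it has to be checked.

Let $W(s)$ be $|\langle {\rm final} | {\cal O} | 0 \rangle|^2$, summed over
final states and integrated over phase space at invariant mass $\sqrt{s} \gg
m_i$. Each Dirac pair contributes $2m_i^2 s$ times the phase space $1/8\pi$,
so
\begin{equation}
W_2 = \frac{\bar{m}^2 s}{4\pi}, \qquad \bar{m}^2 = m_1^2 + m_3^2 = 25 m_0^2.
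\end{equation}
For two fermions (1,2) and two antifermions (3,4), the squared amplitude is
$64 |K_{pq,rs}|^2 s_{12} s_{34}/v_1^4$. The sum over indices comes with a
statistical factor 1/4 and involves $\kappa = {\rm Tr} K^2$.

Now $P = 9/4$ on isospin 3 and $-11/4$ on isospin 1, so ${\rm Tr} P^2 =
465/8$. By isotropy, ${\rm Tr}[P (T^3 \otimes T^3)]$ is one third of this.
Also, ${\rm Tr} (T^3 \otimes T^3)^2 = [(\sum m^2)^2 + \sum m^4]/2 = 141/8$.
Hence
\begin{equation}
\kappa = \frac{1}{25} \cdot \frac{465}{8} - \frac{8}{125} \cdot
\frac{155}{8} + \frac{16}{625} \cdot \frac{141}{8} = \frac{7681}{5000}.
\end{equation}
Substituting $s_{12} = sxy$ and $s_{34} = s(1-x)(1-y)$ in the four-body
phase space,
\begin{equation}
\int d\Pi_4\, s_{12} s_{34} = \frac{s^4}{4096\pi^5} \int_0^1 \!\! \int_0^1
dx\, dy\, (x-y)^2\, xy(1-x)(1-y) = \frac{s^4}{4096\pi^5} \cdot
\frac{1}{360}.
\end{equation}
It follows that
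\begin{equation}
W_4 = \frac{\kappa s^4}{92160\, \pi^5 v_1^4}.
\end{equation}

The abundance is evaluated in the usual approximation: tree-level rates,
Boltzmann statistics, constant $g_* = 100$, and instantaneous reheating with
no initial dark matter. Vacuum masses are used for the decay of $h$, and the
scattering components of $\Phi$ are taken as massless. The Higgs width into
dark matter is $\Gamma_h = \eta^2 v_0^2 W(m_h^2)/m_h$. The numbers of decays
and of $\Phi\Phi^\dagger$ annihilations per unit volume and time are
\begin{equation}
\gamma_h = \frac{\Gamma_h m_h^2 T}{2\pi^2} K_1(m_h/T), \qquad
\gamma = \frac{\eta^2 T}{32\pi^4} \int ds \sqrt{s}\, K_1(\sqrt{s}/T)\, W(s),
\end{equation}
where $K_1$ is the Bessel function. With $\int_0^\infty x^p K_1\, dx =
2^{p-1} \Gamma(p/2) \Gamma(p/2+1)$, the two parts of $\gamma$ are
\begin{equation}
\gamma_2 = \frac{\eta^2 \bar{m}^2 T^6}{4\pi^5}, \qquad
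\gamma_4 = \frac{\kappa\, \eta^2 T^{12}}{\pi^9 v_1^4}.
\end{equation}
The first is the familiar ultraviolet freeze-in of the fermionic Higgs
portal~\cite{m15}.

The entropy density times the expansion rate is $CT^5/M_P$, with $M_P =
2.435 \times 10^{18}$ GeV and $C = 2\pi^3 g_*^{3/2}/45\sqrt{90} = 145$. A
process which makes $n$ particles yields $Y = (nM_P/C) \int \gamma\, dT/T^6$
of them per unit entropy. Thus
\begin{equation}
Y_h = \frac{3\eta^2 v_0^2 \bar{m}^2 M_P}{8\pi^2 C m_h}, \qquad
\frac{Y_2}{Y_h} = \frac{T_R}{T_0}, \qquad
\frac{Y_4}{Y_2} = \frac{8\kappa\, T_R^6}{7\pi^4 v_1^4 \bar{m}^2},
\label{yield}
\end{equation}
where $T_0 = 3\pi^3 v_0^2/4m_h = 5.6$ TeV. Here $Y_h$ counts the two-body
decays of $h$. Its four-body decays add less than one percent of $Y_4$ for
$T_R > m_h$.

When $Y_4$ is negligible, each species is produced in proportion to $m_i^2$.
Their mass densities are then in the ratio $64:27$, and the mean mass is
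$91m_0/25$. The observed mass per unit entropy, $4.37 \times 10^{-10}$ GeV,
requires
\begin{equation}
m_0 = (92~{\rm MeV}) \left( \frac{m_\sigma}{10^6~{\rm GeV}} \right)^{4/3}
\left( \frac{0.1}{\lambda_{01}} \right)^{2/3} \left( 1 + \frac{T_R}{T_0}
\right)^{-1/3}. \label{relic}
\end{equation}
Any error in the yield enters this mass only through its cube root. Three
examples are given in Table 3.

\begin{table}[thb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$m_\sigma$ (GeV) & $m_3$ & $m_1$ & $M/|ff'|$ (GeV) \\
\hline
$2 \times 10^5$ & 31 MeV & 42 MeV & $1.8 \times 10^{12}$ \\
$10^6$ & 270 MeV & 360 MeV & $5.3 \times 10^{12}$ \\
$10^7$ & 5.8 GeV & 7.7 GeV & $2.5 \times 10^{13}$ \\
\hline
\end{tabular}
\caption{Solutions of Eq.~(\ref{relic}) for $Q = Q_0$, $\lambda_{01} = 0.1$,
$\lambda_1 = 0.125$ (so that $v_1 = 2m_\sigma$), $\lambda_2 = 0.02$, $g_D =
0.1$, and $T_R = 500$ GeV.}
\end{table}

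In all three, Higgs decay makes 92 percent of the dark matter and $Y_4/Y_h <
10^{-6}$. By Eqs.~(\ref{hess}) and (\ref{mx}), every dark boson is heavier
than $100\,T_R$ and is not produced. The light fermions scatter on each
other with cross sections below $s/v_1^4$. The ratio of this rate to the
expansion rate is at most about $300\, Y T_R^3 M_P/v_1^4 < 0.05$, so their
composition is preserved. Planck-suppressed operators are harmless, because
$v_1^2/M_P < 10^{-4} m_3$ and $1/M_P < 10^{-4} \eta m_3$. The masses are
more than a thousand times the limit from small-scale structure.

For $ff'$ of order one, the anchor mass comes out at $10^{12}$ to $10^{13}$
GeV. The same value of $m_N$ gives $m_\nu = 0.05$ eV for $f_N$ of order 0.1.
The two seesaws may thus share one scale.

\noindent \underline{\it Abelian Model Revisited}~:~
Equation (\ref{yield}) applies also to the singlet model of Ref.~\cite{m23},
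where $\sigma$ is the radial part of the singlet $\chi$. There is now one
Majorana fermion and $K = 1/4$, so $\bar{m}^2 = m_S^2/2$ and $\kappa =
1/16$. Suppose that $h \to SS$ makes at least half of the dark matter, that
the dark bosons are heavier than $30\,T_R$, and that $\lambda_0 \leq 1$. In
GeV units, the first condition gives $\eta^2 m_S^3 > 2.8 \times 10^{-27}$.
Together with $\lambda_{01}^2 < \lambda_0\lambda_1$, this implies
\begin{equation}
v_1^2 = \frac{2\lambda_{01}^2}{\lambda_1 \eta^2 m_\sigma^2} < 8 \times
10^{23}\, \frac{m_S^3}{T_R^2}.
\end{equation}
The first condition also demands
\begin{equation}
1 \geq \frac{Y_4}{Y_h} = \frac{T_R^7}{7\pi^4 T_0 v_1^4 m_S^2} >
\frac{T_R^{11}}{2.5 \times 10^{54}\, m_S^8}.
\end{equation}
Hence
\begin{equation}
m_S > (0.2~{\rm MeV}) \left( \frac{T_R}{200~{\rm GeV}} \right)^{11/8}.
\end{equation}

This is well above the 16 keV given as an example in Ref.~\cite{m23}. That
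number appears to be a slip. For its stated inputs, $m_\sigma = 5$ TeV and
$\lambda_{01} = 0.005$, Eqs.~(22) and (24) of that paper give 3 MeV, in
agreement with Eq.~(\ref{yield}) here.

At such a mass, an imposed parity is not enough. The operator which joins
$(\nu\phi^0 - l\phi^+)$ to $S\chi^\dagger$ is gauge invariant. With
coefficient $1/M_P$, it gives the mixing $\theta_{\nu S} = v_0 v_1/M_P m_S$.
For $\lambda_1 \leq 1$, the above inputs imply $v_1 \geq 3.5$ TeV and
$\theta_{\nu S} > 8 \times 10^{-11}$. The radiative lifetime from Eq.~(27)
of Ref.~\cite{m23} is then at most about $10^{24}$ s, short of the $10^{25}$
s required there by the microwave background~\cite{sw17}. In the model of
Table 1, no operator of this kind can mix $S$ with neutrinos.

\noindent \underline{\it Concluding Remarks}~:~
The parallel seesaw may be realized by gauge symmetry alone. The nine dark
multiplets of the singlet $U(1)_D$ model are replaced by three, albeit
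larger, and every allowed interaction is admitted. The smallest chiral
theory, with the smallest Higgs multiplet that protects it, leads to $Z_5$
and a quintuplet anchor. Dark matter then consists of two absolutely stable
Dirac fermions, with masses in the ratio $4:3$ and densities in the ratio
$64:27$. Higgs decay accounts for them at MeV to GeV masses, where the
Abelian model needs an extremely small mixing.

Some limitations remain. The smallness of $v_0/v_1$ is not explained, and a
low reheat temperature is still assumed. The dark bosons are beyond the
reach of colliders. There is no shift of the $W$ mass, unlike the triplet
model of Ref.~\cite{m23}, but none is called for by the $CMS$
measurement~\cite{cms24}. The firm prediction is that dark matter does not
decay, so a confirmed decay line would show that these fermions are not all
of it.

\baselineskip 18pt
\end{document}
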